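\documentclass[aps,prx,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\B}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Nonlocality Limits from Local Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principle of Relativistic Independence (RI) ties the nonlocal correlations between two laboratories to the local correlations within each of them, and a bound of this kind has been tested with weak measurements on photon pairs.
That bound is attained only at Tsirelson's limit, and its derivation covers the usual Bell-CHSH parameter only for unbiased outcomes.\\
Here we replace it with exact limits, valid for any state, dimension and bias.
First, we find in closed form the largest Bell-CHSH value compatible with one observer's means and covariance matrix.
We derive it without the quantum formalism, from a conditional version of RI, and show that the original principle does not suffice.
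Second, we prove a quantum bound involving both covariance matrices, which determines exactly the possible joint values of the Bell-CHSH parameter and the two measurable local Pearson coefficients.
Both limits apply to pointer readings at any measurement strength.
\end{abstract}
\maketitle

\section{Introduction}

Why quantum correlations have the strength they have is one of the oldest questions about quantum mechanics (QM).
Bell showed that they exceed what local hidden variables allow \cite{bell,chsh}, and Tsirelson showed that they have a limit of their own \cite{tsi}, which no-signaling does not explain \cite{pr}.
Several proposed explanations trace this limit to uncertainty \cite{ow,car18,car19,sun19}.
Among them is the Relativistic Independence (RI) of Carmi and Cohen \cite{car19}, by which a distant choice of measurement cannot alter a local uncertainty relation.
RI leads to trade-offs between local and nonlocal correlations \cite{car19,paneru}, and Atzori \emph{et al.} tested one of them by measuring both kinds of correlation on the same photon pairs \cite{atzori}.\\
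Much has since been learned about the quantum set in the two-setting, two-outcome scenario.
Its extremal points are known \cite{bb}, and each Bell inequality with a quantum advantage has a single maximizer \cite{liu}.
The set is the convex hull of the behaviors obeying an uncertainty-disturbance relation \cite{ram} (see also \cite{swy,yu}), although no finite level of the standard semidefinite hierarchy reproduces it \cite{chat}.
These results concern the eight correlators of an ordinary Bell test.
To our knowledge, they leave unanswered the question raised by Ref.~\cite{atzori}: once the local correlations have been measured too, how much nonlocality remains possible?\\
Below we answer it in two cases: when all the first and second moments of one observer are given, and when the Pearson coefficients of both observers are given.
We then discuss the consequences for the experiment.
This work is theoretical, and all measured values are quoted from Ref.~\cite{atzori}.

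\section{Theoretical framework}

Alice and Bob measure $\pm1$-valued variables $A_i$ and $B_j$ ($i,j=1,2$).
In QM these are Hermitian operators with $A_i^2=B_j^2=1$ and $[A_i,B_j]=0$, on a space of any dimension.
We split the Bell-CHSH parameter as
\begin{equation}
\B=\B_++\B_-,\qquad \B_+=\av{A_1B_1}+\av{A_2B_1},\qquad \B_-=\av{A_1B_2}-\av{A_2B_2}.
\label{chsh}
\end{equation}
Alice's local data are the means $m_i=\av{A_i}$ and the covariance matrix
\begin{equation}
\bm\Lambda_A=\begin{bmatrix}\Delta_{A_1}^2&r_A\\ r_A^*&\Delta_{A_2}^2\end{bmatrix}\succeq0,\qquad \Delta_{A_i}^2=1-m_i^2,
\label{lam}
\end{equation}
where in QM $r_A=\av{A_1A_2}-m_1m_2$. From them we form
\begin{equation}
\eta_A=\frac{r_A}{\Delta_{A_1}\Delta_{A_2}},\qquad c_A=\Re\, r_A+m_1m_2,\qquad D_A=\det\bm\Lambda_A .
\end{equation}
These are the Pearson coefficient, the symmetrized correlator $\av{\{A_1,A_2\}}/2$, and the margin by which the Schr\"odinger-Robertson uncertainty relation is satisfied.
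Bob's quantities are defined likewise.
The bound tested in Ref.~\cite{atzori} is
\begin{equation}
\frac{\B^2}{8}+\frac{(\Re\,\eta_A)^2}{4}\le1 .
\label{old}
\end{equation}
Its derivation, like those in Refs.~\cite{car19,paneru}, constrains the CHSH combination of the \emph{Pearson} cross-correlators.
That combination equals $\B$ for unbiased outcomes, but in general it is a different quantity, which local models can raise to $5/2$ \cite{pozs}.
For $\B$ itself, the closest known quantum bounds are
\begin{equation}
\B^2\le4+4\sqrt{(1-c_A^2)(1-c_B^2)},\qquad\qquad \B^2\le4+4\Delta_{A_i}^2 .
\label{known}
\end{equation}
The first follows from Landau's identity \cite{landau}; see Ref.~\cite{su} for qubits and Refs.~\cite{ktw,car18} for its one-sided form.
The second underlies randomness certification \cite{pir,amp}.
The first ignores the means, and the second ignores the local correlations.

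\subsection*{Conditional Relativistic Independence and the exact one-sided limit}

RI requires the covariance matrix of $(B_j,A_1,A_2)$ to be positive semidefinite for both $j$, with the same $r_A$.
We ask in addition that Alice's uncertainty relation survive when her data are sorted by Bob's outcome.
In a no-signaling model, let $p(b|j)$ be the probability of $B_j=b$ and let $m_i^{b|j}$ be Alice's conditional means.
We say that \emph{conditional RI} holds if, for the outcomes that occur, there are complex numbers $r^{b|j}$ such that
\begin{equation}
\begin{bmatrix}1-(m_1^{b|j})^2&r^{b|j}\\ (r^{b|j})^*&1-(m_2^{b|j})^2\end{bmatrix}\succeq0,
\qquad
\sum_b p(b|j)\left(r^{b|j}+m_1^{b|j}m_2^{b|j}\right)=r_A+m_1m_2\quad(j=1,2).
\label{cri}
\end{equation}
The second condition is the law of total covariance, with a total that does not depend on Bob's choice.
QM satisfies Eq.~\eqref{cri}, with $r^{b|j}$ evaluated on Alice's conditional states.
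Equation~\eqref{cri} implies RI, since the covariance matrix of $(B_j,A_1,A_2)$ is the average of the conditional ones plus the covariance matrix of the conditional means.\\
The idea of conditioning an uncertainty relation on a remote outcome comes from Refs.~\cite{ow,sun19}, and mathematically Eq.~\eqref{cri} is the lowest level of the assemblage moment matrices of Ref.~\cite{amm}.
Unlike the criterion of Refs.~\cite{sun19,ram}, it lets the local correlator differ between subensembles, so it is preserved under mixing.
Our first result is that it reproduces the quantum trade-off exactly (see Appendix A).

\medskip\noindent\textbf{Result 1.}
\emph{Fix any $m_1,m_2,r_A$ satisfying Eq.~\eqref{lam}, and let
\begin{equation}
L_\pm=\sqrt{(m_1\pm m_2)^2+\frac{2D_A}{1\mp c_A}}\;,
\label{L}
\end{equation}
with $(L_+,L_-)=(2,0)$ if $c_A=1$ and $(0,2)$ if $c_A=-1$.
Every model with these local data that obeys conditional RI has $|\B_\pm|\le L_\pm$.
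Conversely, every pair $(\B_+,\B_-)$ in this rectangle is produced, with these local data, by a pure two-qubit state.
Hence, both in QM and under conditional RI,
\begin{equation}
\max|\B|=L_++L_-\le2\sqrt{1+\sqrt{D_A}}\;.
\label{one}
\end{equation}}

\medskip
Being exact, Result 1 contains every valid quantum bound on $\B$ in terms of Alice's means and covariances.
As an example, take $m_1=m_2=1/2$ and $r_A=-1/4$.
Equation~\eqref{old} allows $|\B|$ up to $2.79$, and Eqs.~\eqref{known}, with Bob unconstrained, up to $2.83$ and $2.65$.
The true limit is $1+\sqrt2\simeq2.41$.
The inequality in Eq.~\eqref{one} also has a direct meaning: a CHSH violation forces $D_A\ge(\B^2/4-1)^2$, so Alice's state must stay a definite distance away from minimum uncertainty.\\
RI alone does not give these conclusions.
Appendix C exhibits a no-signaling model that satisfies RI and violates even Eq.~\eqref{old}.

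\subsection*{The exact trade-off with both local correlations}

Our second result combines the uncertainty relations of the two laboratories (see Appendix B).

\medskip\noindent\textbf{Result 2.}
\emph{Every quantum model satisfies
\begin{equation}
\B^2\le4+4\sqrt{\Delta_{A_1}\Delta_{A_2}\Delta_{B_1}\Delta_{B_2}\,(1-|\eta_A|^2)(1-|\eta_B|^2)}\;,
\label{two}
\end{equation}
where the root is read as zero if a variance vanishes.
Moreover, a triple $(\B,\Re\,\eta_A,\Re\,\eta_B)\in\mathbb R\times[-1,1]^2$ occurs in QM if and only if
\begin{equation}
\B^2\le4+4\sqrt{\left[1-(\Re\,\eta_A)^2\right]\left[1-(\Re\,\eta_B)^2\right]}\;.
\label{region}
\end{equation}}

\medskip
For unbiased outcomes, Eq.~\eqref{region} coincides with the first of Eqs.~\eqref{known}.
With bias it does not follow from that bound: in the example above $c_A=0$, while $\eta_A=-1/3$.
Equation~\eqref{two} implies both of them, and it is strictly tighter than the first of Eqs.~\eqref{known} whenever $|c_A|,|c_B|<1$ and some mean is nonzero.\\
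Since $\sqrt{1-x}\le1-x/2$, with equality only at $x=0$, Eq.~\eqref{region} also proves Eq.~\eqref{old} for all quantum models and shows that it is saturated only at $|\B|=2\sqrt2$.
The gap is widest for perfect local correlation, where Eq.~\eqref{old} permits $|\B|=\sqrt6$ although no violation is possible.

\section{The experiment revisited}

In Ref.~\cite{atzori}, each photon is coupled in sequence to two Gaussian pointers, and the correlators are inferred from the pointer positions in the weak-coupling approximation.
Our bounds do not need this approximation.
Rescale each position $x$ to $\xi=2x/g-1$, where $g$ is the corresponding coupling.
Then, at any coupling strength, the means of the four readings and the correlators of distinct readings are exactly those of a quantum model with $\pm1$-valued observables (see Appendix D).
Results 1 and 2 therefore apply to them, with variances defined as $1-\av{\xi}^2$, as in Ref.~\cite{atzori}.
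Only $\Re\,r_A$ and $\Re\,r_B$ are measured in this way.
This is enough, because dropping the imaginary parts can only raise the bounds.\\
The experiment uses a polarization singlet, with angles $0$ and $\pi/4+\delta$ for Alice, and $\beta$ and $\beta+\pi/4+\delta$ for Bob, where $\beta=\pi/8$.
Its estimator is Eq.~\eqref{chsh} with $A_1$ and $A_2$ exchanged, which leaves our bounds on $\B$ unchanged.
For an ideal singlet in the weak limit, the correlator at angles $\vartheta_A,\vartheta_B$ is $-\cos2(\vartheta_A-\vartheta_B)$, so
\begin{equation}
\B=-2\cos2\beta-2\sin2\beta\cos2\delta,\qquad \eta_A^2=\eta_B^2=\sin^22\delta .
\label{settings}
\end{equation}
Table~\ref{tab} compares the resulting limits with the published values.
The points at $\delta=\pm\pi/8$ are compatible with the exact boundary within their uncertainties.
\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
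$\;|\delta|\;$ & Limit from Eq.~\eqref{old} & Limit from Eq.~\eqref{region} & Measured $|\B|$ \cite{atzori}\\
\hline
$0$ & $2.83$ & $2.83$ & $2.79\pm0.16$\\
$\pi/8$ & $2.65$ & $2.45$ & $2.42\pm0.15$, $\;2.50\pm0.16$\\
$\pi/4$ & $2.45$ & $2$ & $1.52\pm0.16$, $\;1.49\pm0.12$\\
\hline
\end{tabular}
\caption{Limits on $|\B|$ at the nominal Pearson coefficients of Eq.~\eqref{settings}. Paired entries refer to negative and positive $\delta$. Bob's coefficient is not reported in Ref.~\cite{atzori}, so this comparison is an illustration and not a test of Eq.~\eqref{region}.}
\label{tab}
\end{table}

A full test needs no new hardware, since $\Re\,\eta_B$ can be extracted from the recorded coordinates of Bob's photon.
Furthermore, setting his wave plates so that $\tan2\beta=\cos2\delta$ gives $\B^2=4+4\cos^22\delta$.
The ideal experiment then saturates Eq.~\eqref{region} at every $\delta$, whereas it saturates Eq.~\eqref{old} only at the Tsirelson value.

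\section{Discussion}

For dichotomic measurements, Result 1 settles how far one observer's means and covariances restrict the Bell-CHSH parameter.
The restriction follows from uncertainty and locality alone, provided that the uncertainty relation holds in each subensemble selected by the distant outcome.
Result 2 settles the corresponding question for the two measurable Pearson coefficients.
Neither the maximum in Eq.~\eqref{one} nor Eq.~\eqref{region} can be improved in terms of the quantities it involves.\\
Two questions remain.
We proved Eq.~\eqref{two} within QM, and we do not know whether it follows from a principle like Eq.~\eqref{cri}.
Nor have we found the exact maximum of $\B$ when all four means are prescribed together with both local correlations; in that case Eqs.~\eqref{one} and \eqref{two} are only upper bounds.

\section*{Appendix A: derivation of the one-sided limit}

We drop the subscript $A$ and set $u=m_1+m_2$, $w=m_1-m_2$ and $h=\Im\,r$. Consider
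\begin{equation}
G(u,w,c,h)=\begin{bmatrix}1&u&w\\ u&2+2c&-2ih\\ w&2ih&2-2c\end{bmatrix}.
\end{equation}
The Schur complement of its first entry is $H\bm\Lambda H$, with $H=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$.
Hence $G\succeq0$ if and only if $\bm\Lambda\succeq0$, in which case $|c|\le1$. Also,
\begin{equation}
\det G=4(1-c^2-h^2)-2(1-c)u^2-2(1+c)w^2=4D .
\label{det}
\end{equation}

\emph{Upper bound.}
With $S=\mathrm{diag}(1,-1,1)$ one has $G(-u,w,c,h)=S\,G(u,w,c,h)^T S$.
Reversing the sign of $u$ therefore preserves positivity, and $S=\mathrm{diag}(1,1,-1)$ does the same for $w$.
This symmetry reflects the anticommutation of $A_1+A_2$ and $A_1-A_2$ in QM; related uses of anticommutation appear in Refs.~\cite{ww,kurz}.\\
By Eq.~\eqref{cri}, each subensemble has its own matrix $G\succeq0$, and for each $j$ the four arguments average to $(u,w,c,h)$.
For $j=1$ we multiply the first argument by $b$ before averaging, and for $j=2$ the second.
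Since $G$ is affine in its arguments, we obtain
\begin{equation}
G(\B_+,w,c,h)\succeq0,\qquad G(u,\B_-,c,h)\succeq0 .
\label{flip}
\end{equation}
By Eq.~\eqref{det}, the two determinants are $4D-2(1-c)(\B_+^2-u^2)$ and $4D-2(1+c)(\B_-^2-w^2)$.
For $|c|<1$ their nonnegativity is $|\B_\pm|\le L_\pm$.
For $c=\pm1$, a vanishing diagonal entry in Eq.~\eqref{flip} forces $\B_\mp=0$, while $|\B_\pm|\le2$ always holds.

\emph{Attainability.}
Let $|c|<1$, $p=(1+c)/2$ and $q=(1-c)/2$.
Give Alice a qubit with Bloch vector $\bm n$ and observables $A_i=\bm a_i\cdot\bm\sigma$, where $\bm a_{1,2}=(\pm\sqrt q,0,\sqrt p)$.
Then $\av{A_1A_2}=c+i(\bm a_1\times\bm a_2)\cdot\bm n$, so
\begin{equation}
u=2\sqrt p\,n_z,\qquad w=2\sqrt q\,n_x,\qquad h=-2\sqrt{pq}\,n_y,\qquad D=(1-c^2)(1-|\bm n|^2),
\label{bloch}
\end{equation}
where the last relation follows from Eq.~\eqref{det}.
The first three relations determine $\bm n$ from the prescribed data, and $D\ge0$ ensures $|\bm n|\le1$.\\
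Let Bob hold a qubit purifying this state.
In the Schmidt bases the state is $\cos\chi|00\rangle+\sin\chi|11\rangle$, with $0\le\chi\le\pi/4$.
Writing $C=\sin2\chi$, we have in those bases
\begin{equation}
\bm n=\sqrt{1-C^2}\,\hat{\bm z},\qquad \av{\bm a\cdot\bm\sigma\otimes\bm b\cdot\bm\sigma}=(T\bm a)\cdot\bm b,\qquad T=\mathrm{diag}(C,-C,1).
\label{schmidt}
\end{equation}
Thus $|T\bm a|^2=(1-|\bm n|^2)|\bm a|^2+(\bm n\cdot\bm a)^2$, an expression independent of the axes.
Together with Eq.~\eqref{bloch}, it gives $|T(\bm a_1\pm\bm a_2)|=L_\pm$.
Since $\B_+=T(\bm a_1+\bm a_2)\cdot\bm b_1$ and $\B_-=T(\bm a_1-\bm a_2)\cdot\bm b_2$, Bob covers the whole rectangle by choosing the unit vectors $\bm b_1$ and $\bm b_2$.
For $c=\pm1$, positivity of $G$ forces $m_2=\pm m_1$ and $h=0$, and the same construction works with $\bm a_1=\pm\bm a_2=\hat{\bm z}$ and $\bm n=m_1\hat{\bm z}$.

\emph{The inequality in Eq.~\eqref{one}.}
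It is trivial for $|c|=1$.
Otherwise set $N=1-|\bm n|^2$, so that $D=4pqN$ and
\begin{equation}
L_+^2=4p(N+n_z^2)\le4p(1-n_x^2),\qquad L_-^2=4q(N+n_x^2)\le4q(1-n_z^2).
\end{equation}
Since $(N+n_z^2)(N+n_x^2)\le N+n_x^2n_z^2\le(\sqrt N+|n_xn_z|)^2$, we find
\begin{equation}
\tfrac14(L_++L_-)^2\le1+2\sqrt{pqN}-\left(\sqrt p\,|n_x|-\sqrt q\,|n_z|\right)^2\le1+\sqrt D .
\end{equation}

\section*{Appendix B: derivation of the two-sided limit}

\emph{A concave form of the bound.}
Pearson coefficients are nonlinear in the state, so we first rewrite Eq.~\eqref{two} in a form that is preserved under mixing.
Define the residual variance
\begin{equation}
V_{A_1}=\inf_{\kappa,\kappa'\in\mathbb C}\av{R^\dagger R},\qquad R=A_1-\kappa A_2-\kappa',
\label{V}
\end{equation}
and likewise $V_{A_2}$, $V_{B_1}$ and $V_{B_2}$.
Minimizing gives $V_{A_i}=\Delta_{A_i}^2(1-|\eta_A|^2)$ if both of Alice's variances are positive, and $V_{A_i}=0$ if $\Delta_{A_i}=0$.
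Equation~\eqref{two} is therefore
\begin{equation}
|\B|\le2\sqrt{1+(V_{A_1}V_{A_2}V_{B_1}V_{B_2})^{1/4}}\;.
\label{concave}
\end{equation}
Each $V$ is an infimum of affine functions of the moments $\av{A_i}$, $\av{B_j}$, $\av{A_1A_2}$, $\av{B_1B_2}$, $\av{A_iB_j}$, and so is concave in them.
The geometric mean and the square root are concave and nondecreasing.
The right-hand side of Eq.~\eqref{concave} is thus concave, while the left-hand side is convex.

\emph{Reduction to two qubits.}
This step is standard \cite{mas}; we recall it because local moments are now included.
The quantum moment vectors are the image of the state space of the universal $C^*$-algebra of two mutually commuting pairs of Hermitian unitaries.
They form a compact convex set of finite dimension, so it suffices to check Eq.~\eqref{concave} at its extreme points.
Each of these comes from a pure state, that is, from a vector in an irreducible representation.
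There $\{A_1,A_2\}$, which commutes with all generators, equals the scalar $2c_A$.
If $|c_A|<1$, the operators $A_1\pm A_2$ anticommute and square to positive scalars, so they generate the $2\times2$ matrices.
If $|c_A|=1$, then $A_2=\pm A_1$ commutes with everything and is a scalar, which can be reproduced by $\pm\sigma_z$ on $|0\rangle$.
The same holds for Bob.
We may therefore assume the state of Eq.~\eqref{schmidt}, with $A_i=\bm a_i\cdot\bm\sigma$ and $B_j=\bm b_j\cdot\bm\sigma$ for arbitrary unit vectors.

\emph{Pure two-qubit states.}
Let $v=\B^2/4-1$, and assume $v>0$, since otherwise there is nothing to prove. Set
\begin{equation}
k=1-C^2,\quad t_i=\sqrt{1-a_{i,z}^2},\quad \tau=t_1t_2,\quad s_A=|\bm a_1\times\bm a_2|,\quad s_B=|\bm b_1\times\bm b_2| .
\end{equation}
Equations~\eqref{bloch} and \eqref{schmidt} give
\begin{equation}
\Delta_{A_i}^2=C^2+kt_i^2,\qquad |T\bm a_i|^2=1-kt_i^2,\qquad D_A=s_A^2C^2,\qquad D_B=s_B^2C^2 .
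\end{equation}
Moreover $|T\bm a_1\times T\bm a_2|\le Cs_A$, because the cofactor matrix of $T$ is $\mathrm{diag}(-C,C,-C^2)$.\\
As in Ref.~\cite{hor}, write $\bm b_1\pm\bm b_2=\beta_\pm\bm e_\pm$ with $\bm e_\pm$ orthonormal and $\beta_\pm\ge0$, so that $\beta_+^2+\beta_-^2=4$ and $\beta_+\beta_-=2s_B$.
Put $\bm x=\beta_+T\bm a_1$ and $\bm y=\beta_-T\bm a_2$, with components $x_\pm,y_\pm$ along $\bm e_\pm$.
Then $\B=x_++y_-$, and
\begin{align}
\B^2&\le(x_++y_-)^2+(x_--y_+)^2=x_+^2+x_-^2+y_+^2+y_-^2+2(x_+y_--x_-y_+)\nonumber\\
&\le|\bm x|^2+|\bm y|^2+2|\bm x\times\bm y|\le4-k(\beta_+^2t_1^2+\beta_-^2t_2^2)+4Cs_As_B .
\end{align}
Since $\beta_+^2t_1^2+\beta_-^2t_2^2\ge4s_B\tau\ge4s_As_B\tau$, it follows that
\begin{equation}
v\le s_As_B\,(C-k\tau).
\label{vb}
\end{equation}
In particular $C>0$, so all variances are positive.
Next, $t_1^2+t_2^2\le1+\tau^2$ gives
\begin{equation}
\Delta_{A_1}^2\Delta_{A_2}^2\le C^2+k\tau^2=(C+k\tau)^2-Ck\tau(2-C\tau)\le(C+k\tau)^2 .
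\label{db}
\end{equation}
Multiplying Eq.~\eqref{vb} by the square root of Eq.~\eqref{db}, we obtain
\begin{equation}
v\,\Delta_{A_1}\Delta_{A_2}\le s_As_B\,(C^2-k^2\tau^2)\le\sqrt{D_AD_B}\;.
\end{equation}
Both $\B$ and the state are symmetric in the two parties, so also $v\,\Delta_{B_1}\Delta_{B_2}\le\sqrt{D_AD_B}$.
Since $D_A=\Delta_{A_1}^2\Delta_{A_2}^2(1-|\eta_A|^2)$, and likewise for Bob, the product of these two inequalities gives Eq.~\eqref{two}.

\emph{Exactness.}
Equation~\eqref{region} is necessary because every variance is at most one and $|\eta|\ge|\Re\,\eta|$.
Conversely, let $\eta_A$ and $\eta_B=\cos\theta$ be any numbers in $[-1,1]$, with $0\le\theta\le\pi$.
Take the singlet, with $\bm a_1+\bm a_2=\sqrt{2+2\eta_A}\,\hat{\bm z}$ and $\bm a_1-\bm a_2=\sqrt{2-2\eta_A}\,\hat{\bm x}$.
Let $\bm b_1$ and $\bm b_2$ lie at angles $\phi$ and $\phi+\theta$ from $\hat{\bm z}$ towards $\hat{\bm x}$.
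The Pearson coefficients are then the prescribed ones, and
\begin{equation}
\B=-\sqrt{2+2\eta_A}\,\cos\phi-\sqrt{2-2\eta_A}\,\sin(\phi+\theta).
\end{equation}
This is a sinusoid in $\phi$ of squared amplitude $4+4\sqrt{1-\eta_A^2}\,\sin\theta$, so it takes every value allowed by Eq.~\eqref{region}.

\emph{Comparison with Eq.~\eqref{known}.}
Choosing $\kappa=c_A$ and $\kappa'=m_1-c_Am_2$ in Eq.~\eqref{V} gives $V_{A_1}\le1-c_A^2-(m_1-c_Am_2)^2$, and similarly for the other three.
Hence Eq.~\eqref{concave} implies the first of Eqs.~\eqref{known}.
For $|c_A|,|c_B|<1$, the four subtracted squares vanish together only if all the means do.

\section*{Appendix C: insufficiency of unconditional RI}

Covariance conditions are known to tolerate biased outcomes at the Tsirelson value; compare Ref.~\cite{gazi}.
The following instance shows that Eq.~\eqref{old} does not follow from RI.
Let $\mu=1-1/\sqrt2$, and take the unit vectors
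\begin{equation}
\bm a_1=(1,0,0),\quad \bm a_2=(0,1,0),\quad \bm b_{1,2}=\frac{\bm a_1\pm\bm a_2}{\sqrt2},\quad \bm e=\left(\mu,\mu,\sqrt{1-2\mu^2}\right).
\end{equation}
Define a no-signaling model by $4p(a,b|i,j)=1+a\,\bm e\cdot\bm a_i+b\,\bm e\cdot\bm b_j+ab\,\bm a_i\cdot\bm b_j$.
For $j=2$ the right-hand side is at least $1-\mu-1/\sqrt2=0$.
For $j=1$ it is at least $1$ when $a=b$, and at least $(2-\sqrt2)\mu$ when $a=-b$.
The probabilities are therefore valid.\\
Project $\bm a_i$ and $\bm b_j$ orthogonally to $\bm e$.
The Gram matrix of these projections is positive semidefinite and contains the model's variances and cross-covariances.
RI thus holds for both parties, with $r_A=-\mu^2$.
Yet $\B=2\sqrt2$ and $\Re\,\eta_A\ne0$, which violates Eq.~\eqref{old}.
No other choice of $r_A$ avoids this: RI and the Cauchy-Schwarz inequality give $|\B_\pm|\le\sqrt{2\pm2c_A}$, which forces $c_A=0$.
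The conclusions of Ref.~\cite{atzori} are unaffected, since Eq.~\eqref{old} holds in QM by Result 2.

\section*{Appendix D: arbitrary measurement strength}

We use the standard description of sequential dichotomic measurements \cite{fritz,silva}.
Let $\Pi_\pm=(1\pm A)/2$, and let $f$ be a real Gaussian pointer wave function with zero mean and position variance $\sigma^2$.
A von Neumann coupling of strength $g\neq0$ has Kraus operators $K_x=f(x-g)\Pi_++f(x)\Pi_-$.
The product $f(x)f(x-g)$ is symmetric about $g/2$, and its integral is $1-\Omega=e^{-g^2/8\sigma^2}$.
Hence, for any operator $O$,
\begin{equation}
\int K_xOK_x\,dx=\left(1-\frac\Omega2\right)O+\frac\Omega2AOA,\qquad \int\xi\,K_xOK_x\,dx=\frac12\{A,O\}.
\end{equation}
When $A_1$ is measured before $A_2$, the readings $\xi_1$, $\xi_2$ and $\xi_1\xi_2$ are therefore represented by
\begin{equation}
A_1,\qquad \left(1-\frac\Omega2\right)A_2+\frac\Omega2A_1A_2A_1,\qquad \frac12\{A_1,A_2\},
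\label{ops}
\end{equation}
where $\Omega$ refers to the first coupling.
Now give Alice an ancilla in the state $\mathrm{diag}(1-\Omega/2,\Omega/2)$, and define
\begin{equation}
\tilde A_1=A_1\otimes1,\qquad \tilde A_2=A_2\otimes|0\rangle\langle0|+A_1A_2A_1\otimes|1\rangle\langle1| .
\end{equation}
Both operators are Hermitian and square to one.
Since $\{A_1,A_1A_2A_1\}=\{A_1,A_2\}$, averaging $\tilde A_1$, $\tilde A_2$ and $\{\tilde A_1,\tilde A_2\}/2$ over the ancilla gives exactly Eq.~\eqref{ops}.
Repeating the construction for Bob, with an independent ancilla, also reproduces his local moments and all four cross-correlators.

\end{document}
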